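\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LR}[1]{{\langle #1 \rangle}}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}
\newcommand{\CAS}[1]{\begin{cases} #1 \end{cases}}

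\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Boundedness and blow-up for Klein-Gordon-Zakharov]{Boundedness of global solutions and blow-up below the standing waves for the 3D Klein-Gordon-Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite energy solution of the 3D Klein-Gordon-Zakharov system either blows up in finite time or stays bounded in the energy space. Below the family of standing waves, we decide between the two cases for every value of the charge, without symmetry. We also show that the lifespan is continuous in the data and converges in the subsonic limit.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns large solutions of the 3D Klein-Gordon-Zakharov system
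\EQ{\label{KGZ}
 \CAS{\ddot u-\De u+u=nu,\\ \ddot n/\al^2-\De n=-\De|u|^2,}}
where $(u,n)(t,x):\R^{1+3}\to\C\times\R$, and the ion sound speed satisfies $\al>0$, $\al\ne1$. In terms of the velocity $v:=-\al^{-1}\na\De^{-1}\dot n$, the second equation reads
\EQ{\label{nv}
 \dot n=-\al\dv v,\qquad \dot v=-\al\na(n-|u|^2).}
We write $U=(u,\dot u,n,v)$. The energy space $\cH$ consists of the elements of $H^1\times L^2\times L^2\times L^2$ whose last component is a gradient, with
$\|U\|^2:=\|u\|_{H^1}^2+\|\dot u\|_2^2+\|n\|_2^2+\|v\|_2^2$. The energy and the charge
\EQ{
 E=\int_{\R^3}\frac{|\dot u|^2+|\na u|^2+|u|^2}{2}+\frac{n^2+|v|^2}{4}-\frac{n|u|^2}{2}\,dx,\quad
 M=\im\int_{\R^3}\bar u\dot u\,dx}
are conserved.

The system is a model for Langmuir waves coupled to the ion density in a plasma. Its local well-posedness in $\cH$ is due to Ozawa, Tsutaya and Tsutsumi \cite{OTT}. We denote the forward lifespan by $T_+$. As $\al\to\I$ one obtains the cubic Klein-Gordon equation
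\EQ{\label{NLKG}
 \ddot w-\De w+w=|w|^2w,}
see \cite{DSS,SW}. For \eqref{NLKG}, Cazenave \cite{Caz} proved that all global solutions are bounded in $H^1\times L^2$. In other words, there is no blow-up at infinite time. To our knowledge, the corresponding question for \eqref{KGZ} has remained open.

This question arises in the instability problem for standing waves. Let $Q$ be the positive radial $H^1$ solution of $-\De Q+Q=Q^3$. For $|\om|<1$, put $\mu:=1-\om^2$ and $Q_\om(x):=\sqrt\mu\,Q(\sqrt\mu\,x)$. Then
\EQ{\label{SW}
 (u,n)=(e^{i\om t}Q_\om,Q_\om^2)}
solves \eqref{KGZ}. Ohta and Todorova \cite{OT} showed that the radial solution with the data
\EQ{\label{OTdata}
 U(0)=(\la Q_\om,i\om\la Q_\om,\la^2Q_\om^2,0),\qquad \la>1,}
either blows up in finite time or is global and unbounded. They excluded the second case for the Klein-Gordon equation, but not for \eqref{KGZ}. Define
\EQ{
 J(\fy):=\int_{\R^3}\frac{|\na\fy|^2+|\fy|^2}{2}-\frac{|\fy|^4}{4}\,dx,\qquad
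 K(\fy):=\int_{\R^3}|\na\fy|^2-\frac{3|\fy|^4}{4}\,dx.}
For real valued $u$, Guo, Nakanishi and Wang \cite{GNW} proved finite time blow-up when $E<J(Q)$ and $K(u(0))<0$, and radial scattering when $E<J(Q)$ and $K(u(0))\ge0$. See also \cite{GZ,SW} for blow-up results. This settles the case $\om=0$. The other standing waves lie above that energy level, on the hyperbola $E^2=J(Q)^2+M^2$.

Our first result excludes blow-up at infinite time for all data.

\begin{thm}\label{thm1}
Let $U$ be a solution of \eqref{KGZ} with $\|U(0)\|\le R$ and $T_+=\I$. Then
\EQ{
 \sup_{t\ge0}\|U(t)\|\le C_1(R),\qquad \sup_{t\ge L(R)}\|U(t)\|\le C_2(E),}
where $C_1$, $C_2$ and $L$ depend only on the indicated quantities and on $\al$.
\end{thm}

The second one gives the dichotomy in the whole region below the hyperbola.

\begin{thm}\label{thm2}
Assume that $U(0)\in\cH$ satisfies
\EQ{\label{below}
 E<\sqrt{J(Q)^2+M^2}.}
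Then we have

(a) if $K(u(0))\ge0$, the solution exists for all $t\in\R$ and is bounded in $\cH$;

(b) if $K(u(0))<0$, the solution blows up in finite time in both time directions.

In particular, for all $|\om|<1$ and $\la>1$, the solution with the data \eqref{OTdata} blows up in finite time.
\end{thm}

The estimates behind Theorem \ref{thm1} also show that blow-up is stable.

\begin{thm}\label{thm3}
(a) The lifespan $T_+:\cH\to(0,\I]$ is continuous.

(b) Let $\al_k\to\I$, and let $T_+^k$ be the lifespan for \eqref{KGZ} with $\al=\al_k$ and data $(u_0,u_1,n_0^k,v_0^k)$ bounded in $\cH$. Then $T_+^k$ converges in $(0,\I]$ to the lifespan of the solution of \eqref{NLKG} with the data $(u_0,u_1)$.
\end{thm}

\begin{rem}
No symmetry or extra decay is assumed in these theorems. The waves \eqref{SW} satisfy $K=0$ and equality in \eqref{below}, and their charges cover $\R$. So for each $M$, the regions (a) and (b) meet at the level \eqref{below}. We do not claim scattering in (a).
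\end{rem}

\begin{rem}
For the Zakharov system, Merle \cite{Merle} proved blow-up in finite or infinite time for radial solutions of negative energy, and Liu \cite{Liu} has recently shown that the time is finite. Those results are not used here.
\end{rem}

The starting point is the blow-up argument of \cite{GNW}, which builds on \cite{GZ,OT}. It applies Levine's concavity method \cite{Lev} to $\|u\|_2^2+\|n-b\|_{\dot H^{-1}}^2/(2\al^2)$, where $b$ is a low frequency part of $n(0)$. For a general global solution this gives only $\int_0^t\|U\|^2\lec1+t$, because the ion sound has no mass term. We combine it with a second functional, in which $b$ evolves with the solution, and find that $U$ returns at bounded intervals to a ball determined by $E$. Between the returns, $n$ is bounded in $L^2_{t,x}$. Such a potential propagates the $H^{3/4}$ norm of $u$, which controls the cubic part of the energy.

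For Theorem \ref{thm2} it remains to exclude bounded solutions with $K<0$. Without symmetry they may travel, and the virial identity then contains the product of their velocity and momentum, whose sign is unknown. No Lorentz transform is available to remove it; see \cite{CN} for the treatment of moving solutions of the 4D Zakharov system. We use the virial identity only in the two directions orthogonal to the motion, and show that these still detect the threshold \eqref{below}. Virial identities in fixed transverse variables have been used before, for example in \cite{Saut,Mar}. Here the directions depend on the solution. They are supplied by a rank one property of divergence free measures, an elementary case of the principle in \cite{AS,DR}.

\section{Hamiltonian and variational structures}

\subsection{Virial identities}
We use the local theory of \cite{OTT} in the following standard form; cf.\ \cite{OT,GNW} for general $\al\ne1$. The solution is constructed by Picard iteration on an interval whose length depends only on $\|U(0)\|$ and $\al$. It is continuous in $\cH$, depends continuously on the data, and keeps any additional Sobolev regularity of the data. In particular, $\|U(t)\|\to\I$ as $t\to T_+$ if $T_+<\I$. The iterates, and hence $(u,n)$, propagate with speed at most $c_\al:=\max(1,\al)$.

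Let $e$ be the integrand of $E$, and put
\begin{align*}
 h&:=|\dot u|^2+|\na u|^2+|u|^2+n^2+|v|^2+|u|^4,\qquad \nu:=n-|u|^2,\\
 j&:=-\re(\bar{\dot u}\na u)+\frac{nv}{2\al},\\
 \si&:=\re(\na\bar u\otimes\na u)+\frac{v\otimes v}{2}
   +\Big(\frac{|\dot u|^2-|\na u|^2-|u|^2}{2}+\frac{n^2-|v|^2}{4}\Big)\mathrm{Id}.
\end{align*}
Since $v$ is a gradient, direct computation gives
\begin{align}
 &\p_te=\dv\big(\re(\bar{\dot u}\na u)-\al\nu v/2\big),\qquad
  \p_t\im(\bar u\dot u)=\dv\im(\bar u\na u),\label{locE}\\
 &\p_tj+\dv\si=0,\label{locP}\\
 &(\p_t^2-\De)|u|^2/2=|\dot u|^2-|\na u|^2-|u|^2+n|u|^2.\label{locL}
\end{align}
In \eqref{locP}, the terms $\mp n\na|u|^2/2$ from the two parts of $j$ cancel each other. All the densities are continuous from $\cH$ to $L^1$. Hence these identities extend from smooth solutions to solutions in $\cH$, in the sense of distributions.

For $\ka>0$, let $f_<$ and $f_>$ be the sharp Fourier restrictions of $f$ to $|\xi|\le\ka$ and $|\xi|>\ka$. The field
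\EQ{\label{zeta}
 \zeta:=-\al^{-1}\na\De^{-1}n_>\in C_tH^1\cap C^1_tL^2}
satisfies $\dot\zeta=v_>$, $-\al\dv\zeta=n_>$ and $\|\zeta\|_2\le\|n\|_2/(\al\ka)$. By \eqref{nv},
\EQ{\label{locZ}
 \p_t(\zeta\cdot v)+\al\dv(\nu\zeta)=v_>\cdot v-n_>\nu.}
For the low frequencies, the energy estimate for \eqref{nv} and Bernstein's inequality yield
\EQ{\label{low}
 \|(n_<,v_<)(t)\|_2\le\|(n_<,v_<)(0)\|_2+C\al\ka^{5/2}\int_0^t\|u(t')\|_2^2\,dt'.}

We will need one consequence of the finite propagation speed.

\begin{lem}\label{prop}
There is $c_0>0$ such that for any solution on $[t',t]$, any $x\in\R^3$ and any $R>0$,
\EQ{
 \int_{B(x,R+1+c_\al(t-t'))}h(t',y)\,dy\ge c_0\min\big(1,\|u(t)\|_{H^1(B(x,R))}^2\big).}
\end{lem}
\begin{proof}
Let $\e$ be the left side, which we may assume to be small. Take a cut-off $\chi$ supported in the domain of integration, equal to $1$ on $B':=B(x,R+c_\al(t-t'))$, with $|\chi|+|\na\chi|\lec1$. Consider the data $(\chi u,\chi\dot u,\chi n,\na\De^{-1}\dv(\chi v))$ at time $t'$. Their squared norm is $O(\e)$, and they give the same $(u,\dot u,n,\dot n)$ on $B'$. Since $E\sim\|U\|^2$ near $0$, the new solution is global and its squared norm stays $O(\e)$. At time $t$, its first component equals $u$ on $B(x,R)$.
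\end{proof}

\subsection{Variational estimates}
Fix $|\om|<1$ and $\mu=1-\om^2$. For unit vectors $\te\in\R^3$, let
\begin{gather*}
 J_\om(\fy):=\frac{\|\na\fy\|_2^2+\mu\|\fy\|_2^2}{2}-\frac{\|\fy\|_4^4}{4},\qquad
 G_\te(\fy):=\frac{\|\te\cdot\na\fy\|_2^2+\mu\|\fy\|_2^2}{2},\\
 d_\om:=J_\om(Q_\om)=\sqrt\mu\,J(Q).
\end{gather*}
For any orthonormal basis $\te_1,\te_2,\te_3$ we have
\EQ{\label{JKG}
 3J_\om=K+G_{\te_1}+G_{\te_2}+G_{\te_3}.}
The conserved action is
\EQ{\label{action}
 S_\om:=E-\om M=J_\om(u)+\frac{\|\dot u-i\om u\|_2^2}{2}+\frac{\|\nu\|_2^2+\|v\|_2^2}{4}.}
Maximizing $\om M+d_\om$ in $\om$, we see that \eqref{below} holds if and only if $S_\om<d_\om$ for some $|\om|<1$.

Recall that $\|\na Q\|_2^2=3J(Q)$, $\|Q\|_4^4=4J(Q)$ and $\|Q\|_2^2=J(Q)$. The sharp Gagliardo-Nirenberg inequality \cite{Wei} therefore reads
\EQ{\label{GN}
 \|\fy\|_4^4\le\frac{4}{3\sqrt3\,J(Q)}\|\fy\|_2\|\na\fy\|_2^3.}
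The usual variational estimate bounds the mean of the three $G_{\te_i}$ from below. We need the same bound for each direction separately.

\begin{lem}\label{var}
Let $\fy\in H^1(\R^3)$ satisfy $J_\om(\fy)<d_\om$ and $K(\fy)<0$. Then $G_\te(\fy)>d_\om$ for every unit vector $\te$, and $K(\fy)<-3(d_\om-J_\om(\fy))$.
\end{lem}
\begin{proof}
By rotation, let $\te=(1,0,0)$. Put $a:=\|\p_1\fy\|_2>0$ and $b:=\|(\p_2,\p_3)\fy\|_2>0$. Applying \eqref{GN} to $\fy(\la x_1,x_2,x_3)$ with $\la^2=b^2/(2a^2)$, we get
\EQ{\label{beta}
 \be:=\frac{\|\fy\|_4^4}{2b^2}\le\frac{a\|\fy\|_2}{J(Q)}=\frac{\sqrt\mu\,a\|\fy\|_2}{d_\om}.}
The condition $K(\fy)<0$ means $2a^2<(3\be-2)b^2$, so $\be>2/3$. If $\be\le1$, then
\begin{align*}
 J_\om(\fy)=\frac{a^2+\mu\|\fy\|_2^2+(1-\be)b^2}{2}
 &\ge\frac{\be a^2}{2(3\be-2)}+\frac{\be^2d_\om^2}{2a^2}
 \ge d_\om\sqrt{\frac{\be^3}{3\be-2}}\ge d_\om,
\end{align*}
because $\be^3-3\be+2=(\be-1)^2(\be+2)$. This contradicts the assumption, so $\be>1$. Then \eqref{beta} gives $G_\te(\fy)\ge\sqrt\mu\,a\|\fy\|_2>d_\om$. The bound on $K$ follows from \eqref{JKG}.
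\end{proof}

\begin{cor}\label{sign}
If $S_\om<d_\om$, then either $K(u(t))<0$ on the whole interval of existence, or $K(u(t))\ge0$ on the whole interval. In the second case $U$ is global and bounded.
\end{cor}
\begin{proof}
By \eqref{action} and Lemma \ref{var}, the continuous function $K(u(t))$ takes no value in $[-3(d_\om-S_\om),0)$. If it is nonnegative, then \eqref{JKG} and \eqref{action} bound $\|u\|_{H^1}$, $\|\dot u\|_2$, $\|\nu\|_2$ and $\|v\|_2$, hence also $\|n\|_2$.
\end{proof}

This proves part (a) of Theorem \ref{thm2}. For part (b) we localize Lemma \ref{var} to a ball which does not depend on $\te$.

\begin{lem}\label{core}
For any $H,\de>0$ there is $R_0>0$ with the following property. If $\|\fy\|_{H^1}^2\le H$, $J_\om(\fy)\le d_\om-\de$ and $K(\fy)<0$, then there is $x_0\in\R^3$ such that for all unit vectors $\te$,
\EQ{
 \int_{B(x_0,R_0)}\frac{|\te\cdot\na\fy|^2+\mu|\fy|^2}{2}\,dx\ge d_\om-\frac\de2.}
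\end{lem}
\begin{proof}
Tile $\R^3$ by cubes $D_i$ of side $r\gg1$, and let $\Gamma$ be the $\sqrt r$-neighborhood of their faces. Averaging over translations of the tiling, we may assume $\int_\Gamma|\fy|^4dx\lec r^{-1/2}H^2$. Choose $0\le\chi_i\le1$ supported in $D_i$, equal to $1$ on $D_i\setminus\Gamma$, with $|\na\chi_i|\lec r^{-1/2}$. Let $\fy_i:=\chi_i\fy$. Since $K(\fy)<-3\de$, we have
\begin{align*}
 \sum_iJ_\om(\fy_i)&\le J_\om(\fy)+C(H)r^{-1/2}<d_\om,\\
 \sum_iK(\fy_i)&\le K(\fy)+C(H)r^{-1/2}<0,
\end{align*}
if $r$ is large in terms of $H$ and $\de$. If some $J_\om(\fy_i)$ is negative, then $K(\fy_i)<0$ by \eqref{JKG}. Otherwise every $J_\om(\fy_i)$ is less than $d_\om$, and some $K(\fy_i)$ is negative. In either case Lemma \ref{var} applies to some $\fy_i$, and so for all $\te$,
\[
 d_\om<G_\te(\fy_i)\le\int_{D_i}\frac{|\te\cdot\na\fy|^2+\mu|\fy|^2}{2}\,dx+C(H)r^{-1/2}.
\]
It suffices to take $r$ large, $R_0=r$, and $x_0$ the center of $D_i$.
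\end{proof}

\section{Boundedness of global solutions}\label{sec:bdd}
In this section we prove Theorems \ref{thm1} and \ref{thm3}.

\subsection{Control by the space-time norm of the density}
\begin{lem}\label{lin}
Let $I=[0,T]$ and $n\in L^2(I\times\R^3)$. For data in $H^{3/4}\times H^{-1/4}$, the linear equation $\ddot u-\De u+u=nu$ has a unique solution in $L^4(I\times\R^3)$. It propagates with speed at most $1$, and
\EQ{
 \|u\|_{L^\I(I;L^4)}\le C\exp\big(C\|n\|_{L^2(I\times\R^3)}^2\big)\|(u,\dot u)(0)\|_{H^{3/4}\times H^{-1/4}},}
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
For $\ddot u-\De u+u=F$ we have the following Strichartz estimates, uniformly in the time interval (see \cite[Lemma 2.1]{KSV}):
\begin{align*}
 \|(u,\dot u)\|_{L^\I_t(H^{3/4}\times H^{-1/4})}+\|u\|_{L^{8/3}_tL^8_x}
 &\lec\|(u,\dot u)(0)\|_{H^{3/4}\times H^{-1/4}}+\|F\|_{L^{8/7}_tL^{8/5}_x},\\
 \|u\|_{L^4_{t,x}}&\lec\|(u,\dot u)(0)\|_{H^{1/2}\times H^{-1/2}}+\|F\|_{L^{4/3}_{t,x}}.
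\end{align*}
Multiplication by $n$ maps $L^{8/3}_tL^8_x$ to $L^{8/7}_tL^{8/5}_x$, and $L^4_{t,x}$ to $L^{4/3}_{t,x}$, with norm at most $\|n\|_{L^2_{t,x}}$. Divide $I$ into $O(1+\|n\|_{L^2_{t,x}}^2)$ intervals on which this norm is small. On each of them, iteration with the first estimate gives a solution with the stated propagation speed, whose norm grows at most by a fixed factor. The second estimate gives uniqueness. Finally, $H^{3/4}\subset L^4$.
\end{proof}

Since $n|u|^2/2\le n^2/8+|u|^4/2$, we have
\EQ{\label{L4}
 \|U\|^2\le8E+4\|u\|_4^4.}
The first component of a solution in $\cH$ belongs to $L^4_{t,x}$ on compact intervals, so Lemma \ref{lin} applies to it. Thus we obtain

\begin{cor}\label{ctrl}
If $\|U(0)\|\le R$, $T<T_+$ and $\|n\|_{L^2([0,T]\times\R^3)}\le B$, then $\|U(t)\|\le C_*(R,B)$ on $[0,T]$. Moreover $T_+\ge\tau(R):=C_*(R,1)^{-2}$. The constant $C_*$ is independent of $\al$ and $T$.
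\end{cor}

The second statement follows from the first by continuity in $T$.

\subsection{The concavity estimate}
The functional in the next proof is that of \cite[Section 3]{GNW}. We make the low frequency part small in $L^\I$ rather than in $L^2$, so that the constants depend only on the norm of the data.

\begin{lem}\label{conc}
Let $\|U(0)\|\le R$ and $\al\ge\al_0>0$.

(a) If $T_+=\I$, then $\int_0^T\|U\|^2dt\le C(R,\al_0)(1+T)$ for all $T>0$.

(b) If $T,\de>0$ and $T_+\ge T+\de$, then $\sup_{0\le t\le T}\|U(t)\|\le C(R,\al_0,T,\de)$.
\end{lem}
\begin{proof}
Choose $\ka=\ka(R)$ so small that $b:=n_<(0)$ satisfies $\|b\|_\I\le1/2$. Let
\[
 z(t):=\zeta(0)+\int_0^tv(t')dt',\qquad y(t):=1+\|u(t)\|_2^2+\frac12\|z(t)\|_2^2.
\]
Then $-\al\dv z=n-b$, and $z$ is a gradient, so $z\in C_tH^1$ and $y\in C^2$. Also $y(0)+|y'(0)|\le C(R,\al_0)$. By \eqref{nv} and \eqref{locL},
\begin{align*}
 y''&=2\|\dot u\|_2^2-2\|u\|_{H^1}^2+2\LR{n,|u|^2}+\|v\|_2^2-\LR{n-b,\nu}\\
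 &=5\|\dot u\|_2^2+\frac52\|v\|_2^2+\|u\|_{H^1}^2+\frac12\|n\|_2^2-6E+\LR{b,n-|u|^2}.
\end{align*}
The last term is at least $-R^2-\|n\|_2^2/4-\|u\|_2^2/2$. Hence, with $A:=6|E|+R^2+1$,
\EQ{\label{ypp}
 y''\ge5\Big(\|\dot u\|_2^2+\frac12\|v\|_2^2\Big)-A,\qquad y''\ge\frac14\|U\|^2-A.}
Put $f:=\sqrt y$. By Cauchy-Schwarz, $(f')^2\le\|\dot u\|_2^2+\|v\|_2^2/2$, so that
\[
 2ff''\ge3(f')^2-A.
\]
Suppose $f'(t_0)>\sqrt{2A}$. Then $f'$ increases on $[t_0,T_+)$, and $ff''\ge\frac54(f')^2$ there. Thus $f^{-1/4}$ is positive and concave on $[t_0,T_+)$, which forces $T_+-t_0\le4f(t_0)/f'(t_0)$. In every case, therefore,
\EQ{
 f'(t)\le\sqrt{2A}+\frac{4f(t)}{T_+-t}\qquad(0\le t<T_+),}
where the last term is zero if $T_+=\I$.

In case (a), it follows that $y'(T)=2ff'(T)\le C(1+T)$. Integrating the second inequality in \eqref{ypp} gives the claim. In case (b), Gronwall's inequality bounds $f(T)$ and $f'(T)$ from above. This bounds $\int_0^T\|U\|^2dt$ in the same way, and we conclude by Corollary \ref{ctrl}.
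\end{proof}

\subsection{Return to a fixed ball}
The constant in Lemma \ref{conc} (a) depends on $R$, so it may deteriorate when the estimate is restarted at later times. The next lemma prevents this.

\begin{lem}\label{return}
For each $R>0$ there is $L=L(R)\ge2$ such that, if $\|U(0)\|\le R$ and $T_+=\I$, then $\|U(t_1)\|^2\le12E+1$ for some $t_1\in[L/2,L]$.
\end{lem}
\begin{proof}
Here the constants may depend on $\al$. Take $\ka=L^{-1/2}$. By \eqref{low} and Lemma \ref{conc} (a), for $0\le t\le L$,
\[
 \|n_<(t)\|_\I\le C\ka^{3/2}\big(R+C(R)\ka^{5/2}L\big)\le\frac12,
\]
provided that $L$ is large. Let $Y:=\|u\|_2^2+\|\zeta\|_2^2/2$, with $\zeta$ as in \eqref{zeta}. Since $(\|\zeta\|_2^2/2)''=\|v_>\|_2^2-\LR{n_>,\nu}$, we have on $[0,L]$
\begin{align*}
 Y''&=5\|\dot u\|_2^2+\|u\|_{H^1}^2+\frac32\big(\|n\|_2^2+\|v\|_2^2\big)+\|v_>\|_2^2-\|n_>\|_2^2-\LR{n_<,|u|^2}-6E\\
 &\ge\frac12\|U\|^2-6E.
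\end{align*}
On the other hand, $Y\le CL\|U\|^2$, so $\int_0^LYdt\le C(R)L^2$. Fix $0\le\chi\in C_0^\I((1/2,1))$ with integral $1$. Two integrations by parts give
\[
 \frac1L\int\chi(t/L)\|U\|^2dt\le12E+\frac2{L^3}\int\chi''(t/L)Y\,dt\le12E+\frac{C(R)}{L},
\]
and the lemma follows by taking $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t_0:=0$, let $t_1$ be given by Lemma \ref{return}, and put $R_*:=(12|E|+1)^{1/2}$. Repeating the lemma with $R_*$, we find times $t_k\to\I$ such that $\|U(t_k)\|\le R_*$ and $t_{k+1}-t_k\le L(R_*)$ for all $k\ge1$. Apply Lemma \ref{conc} (b) with $\de=1$, starting from each $t_k$. It bounds $U$ in terms of $R$ on $[0,t_1]$, and in terms of $R_*$ on $[t_1,\I)$.
\end{proof}

\subsection{Continuity of the lifespan}
\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Lower semicontinuity follows from the local theory. If upper semicontinuity fails, there are data $U^k(0)\to U(0)$ and $\de>0$ such that $T_+<\I$ and $T_+^k\ge T_++\de$. By Lemma \ref{conc} (b), the $U^k$ are uniformly bounded on $[0,T_+]$. By continuous dependence, $U$ is bounded on $[0,T_+)$, which is impossible.

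(b) Let $w$ be the solution of \eqref{NLKG}, with lifespan $T_\I$. After passing to a subsequence, we may assume $\al_k\ge2$ and $T_+^k\to T_*$, where $T_*>0$ by Corollary \ref{ctrl}. We have to show $T_*=T_\I$.

Fix $0<T<T_*$. By Lemma \ref{conc} (b), the $U^k$ are uniformly bounded on $[0,T]$ for large $k$. Along a further subsequence, $u^k\to\tilde w$ in $C([0,T];L^4_{\rm loc})$ and $n^k\to\tilde n$ weakly in $L^2_{t,x}$. Since $\na(n^k-|u^k|^2)=-\dot v^k/\al_k\to0$ as distributions, we get $\tilde n=|\tilde w|^2$. Hence $\tilde w\in L^\I_tH^1$ solves \eqref{NLKG}. Its data are $(u_0,u_1)$, because $\ddot u^k$ is bounded in $L^\I_tH^{-1}$. As the cubic term is locally Lipschitz from $H^1$ to $L^2$, we conclude that $T<T_\I$ and $\tilde w=w$. Thus $T_*\le T_\I$.

Next, split $(u_0,u_1)$ into a compactly supported part and a part which is small in $H^1\times L^2$, and apply Lemma \ref{lin} with the potential $n^k$ to each. This shows that $\|u^k(T)\|_{L^4(|x|>r)}\to0$ as $r\to\I$, uniformly in $k$. So $u^k(T)\to w(T)$ in $L^4$. If $T_*<T_\I$, then $w$ is bounded in $L^4$ on $[0,T_*]$. By \eqref{L4}, there is $R_1$ independent of $T$ such that $\|U^k(T)\|\le R_1$ for large $k$ in the subsequence. Corollary \ref{ctrl} gives $T_*\ge T+\tau(R_1)$, which is false for $T$ close to $T_*$.
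\end{proof}

\section{Concentration-compactness procedure}\label{sec:cc}
We now describe an arbitrary solution with $T_+=\I$ at large scales. By Theorem \ref{thm1},
\EQ{
 H:=\sup_{t\ge0}\int_{\R^3}h(t,x)\,dx<\I.}

\subsection{The limit measures}
Let $\Om:=(0,1)\times\R^3$. For a function $f$ with $|f|\lec h$ and for $L>1$, define a measure $f^L$ on $\Om$ by
\EQ{
 \int\psi\,df^L:=\frac1L\int_0^L\!\!\int_{\R^3}\psi(t/L,x/L)f(t,x)\,dxdt.}
We let $f$ range over the finite dimensional space spanned by $n|u|^2$, $|u|^4$ and the real quadratic forms in $(u,\dot u,\na u,n,v)$. There is a sequence $L=L_k\to\I$ along which, against compactly supported continuous functions,
\EQ{
 h^L\to\m,\qquad f^L\to[f]\m.}
Here $\m$ is a nonnegative measure and each $[f]$ is a bounded Borel function. The map $f\mapsto[f]$ is linear and order preserving, up to $\m$-null sets. For every interval $I\subset(0,1)$,
\EQ{\label{slab}
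 \m(I\times\R^3)\le H|I|.}
For $|\om|<1$, denote the action density by
\EQ{\label{sdens}
 s:=e-\om\im(\bar u\dot u)=\frac{|\dot u-i\om u|^2+|\na u|^2+\mu|u|^2}{2}+\frac{n^2+|v|^2}{4}-\frac{n|u|^2}{2}.}

\begin{lem}\label{limit}
Let $N:=[n|u|^2]$. Then $\p_t([j]\m)+\dv([\si]\m)=0$ in $\Om$, and $\m$-almost everywhere
\EQ{\label{equi}
 \big[|\na u|^2+|u|^2-|\dot u|^2\big]=N=\big[n^2-|v|^2\big].}
Moreover, $\int_\Om[s]\,d\m=S_\om$.
\end{lem}
\begin{proof}
The identity \eqref{locP} is invariant under the rescaling, so it passes to the limit. Next we test \eqref{locL} and \eqref{locZ} with $L^{-1}\psi(t/L,x/L)$, where $\psi\in C_0^\I(\Om)$ and $\ka=L^{-1/2}$. Their left sides contribute $O(L^{-2})$ and $O(L^{-1/2})$, respectively. By \eqref{low},
\[
 \sup_{0\le t\le L}\|(n_<,v_<)(t)\|_2\le\|(n_<,v_<)(0)\|_2+C\al HL^{-1/4}\to0.
\]
Hence we may replace $(n_>,v_>)$ by $(n,v)$ on the right of \eqref{locZ}, and \eqref{equi} follows.

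Finally, let $\chi\in C_0^\I(\R^3)$ equal $1$ near $0$. The fluxes in \eqref{locE} are $O(h)$, so for $0\le t\le L$ and $r>1$,
\[
 \int\chi\Big(\frac{x}{rL}\Big)s(t,x)\,dx=\int\chi\Big(\frac{x}{rL}\Big)s(0,x)\,dx+O(H/r).
\]
Thus $\int\psi_0(t)\chi(x/r)[s]\,d\m=(S_\om+O(H/r))\int\psi_0\,dt$ for $0\le\psi_0\in C_0^\I((0,1))$. Let $r\to\I$ and then $\psi_0\nearrow1$.
\end{proof}

\subsection{The concentration set}
Let $B_r(z)$ denote the ball in $\R^{1+3}$, and define
\EQ{
 \Sigma:=\Big\{z\in\Om\ \Big|\ \limsup_{r\to0}\frac{\m(B_r(z))}{r}>0\Big\}.}
The interaction takes place only on $\Sigma$, and the stress on $\Sigma$ acts in at most one direction. These are the next two lemmas.

\begin{lem}\label{off}
$N=0$ at $\m$-almost every point of $\Om\setminus\Sigma$.
\end{lem}
\begin{proof}
For $0<\eta<1$, let $\Sigma_\eta$ be the set of $z\in\Om$ such that, along some subsequence, there are points $(t_k,x_k)$ with
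\[
 (t_k,x_k)/L_k\to z,\qquad \|u(t_k)\|_{H^1(B(x_k,1))}^2\ge\eta.
\]
This set is closed in $\Om$. For such $z$ and small $r>0$, integrate Lemma \ref{prop} over $t'\in[t_k-rL_k,t_k]$. We find that $h^{L_k}$ gives mass at least $c_0\eta r$ to the closure of $B_{3c_\al r}(z)$, for large $k$ in the subsequence. The same then holds for $\m$. Hence $\Sigma_\eta\subset\Sigma$.

Let $0\le\psi\le1$ be continuous with compact support in $\Om\setminus\Sigma_\eta$. For large $k$, we have $\|u(t)\|_{H^1(B(x,1))}^2<\eta$ whenever $(t,x)/L_k$ is in a fixed neighborhood of that support. Summing the Sobolev inequality over unit balls with bounded overlap, we get $\int\psi[|u|^4]\,d\m\lec\eta H$. Therefore $\int_{\Om\setminus\Sigma}[|u|^4]\,d\m\lec\eta H$ for all $\eta$, so $[|u|^4]=0$ off $\Sigma$. It remains to note that $|N|\le\e[n^2]+\e^{-1}[|u|^4]$ for every $\e>0$.
\end{proof}

\begin{lem}\label{rank}
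The matrix $[\si]$ has rank at most one at $\m$-almost every point of $\Sigma$.
\end{lem}
\begin{proof}
For $l=1,2,3$, let $a_l:=([j_l],[\si_{l1}],[\si_{l2}],[\si_{l3}])$. By Lemma \ref{limit}, $a_l\m$ is divergence free in space-time. By the Lebesgue-Besicovitch theorem and \eqref{slab}, $\m$-almost every $z\in\Sigma$ satisfies
\EQ{\label{Leb}
 \int_{B_r(z)}|a_l-a_l(z)|\,d\m=o(\m(B_r(z)))=o(r)\qquad(r\to0).}
Fix such a point. Choose $c>0$ and $r_i\to0$ with $\m(B_{r_i}(z))\ge cr_i$, and let $\m_i(X):=r_i^{-1}\m(z+r_iX)$. By \eqref{slab}, a subsequence converges locally to a measure $\m_\I$ on $\R^{1+3}$ with
\EQ{\label{tang}
 \m_\I(\overline{B_1(0)})\ge c,\qquad \m_\I((-2,2)\times\R^3)\le4H.}
By \eqref{Leb}, we have $a_l(z)\cdot\na_{t,x}\m_\I=0$. So $\m_\I$ is invariant under translation by any vector in the span of $a_1(z),a_2(z),a_3(z)$. If this span had dimension two or more, it would contain a nonzero vector of the form $(0,\xi)$. The slab $(-2,2)\times\R^3$ would then contain infinitely many disjoint balls of mass at least $c$, contradicting \eqref{tang}. Hence the rows of $[\si](z)$ span at most a line.
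\end{proof}

\section{Rigidity Theorem}
In this section we combine the above description with Lemma \ref{core}, and complete the proof of Theorem \ref{thm2}.

\begin{thm}[Rigidity Theorem]\label{rigid}
Let $U$ be a solution of \eqref{KGZ} with $T_+=\I$ and $S_\om<d_\om$ for some $|\om|<1$. Then $K(u(0))\ge0$.
\end{thm}
\begin{proof}
Suppose $K(u(0))<0$, and put $\de:=d_\om-S_\om>0$. By \eqref{action} and Corollary \ref{sign}, we have $J_\om(u(t))\le d_\om-\de$ and $K(u(t))<0$ for all $t\ge0$. In the notation of Section \ref{sec:cc}, let
\[
 A:=[\re(\na\bar u\otimes\na u)],\qquad V:=[v\otimes v],\qquad \rho:=[|u|^2].
\]
The matrices $A$ and $V$ are symmetric and nonnegative. Let $\la_1(A)$ be the least eigenvalue of $A$, and
\[
 \mathcal G:=\int_\Om\frac{\la_1(A)+\mu\rho}{2}\,d\m.
\]
We estimate $\mathcal G$ from both sides, in three steps.

{\bf Step 1:} Upper bound by the transverse virial identity.

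Inserting \eqref{equi} into the definition of $\si$ and into \eqref{sdens}, we obtain
\EQ{\label{sig s}
 [\si]=A+\frac V2-\frac N4\mathrm{Id},\qquad
 [s]\ge\frac{\tr A+\mu\rho}{2}+\frac{\tr V}{2}-\frac N4.}
We claim that $[s]\ge(\la_1(A)+\mu\rho)/2$ holds $\m$-almost everywhere. Off $\Sigma$, this is clear from Lemma \ref{off}. At almost every point of $\Sigma$, Lemma \ref{rank} provides a unit vector $\te$ such that $[\si]$ vanishes on the plane $\te^\perp$. Taking the trace over that plane gives
\[
 \frac N2=\tr A-\te\cdot A\te+\frac{\tr V-\te\cdot V\te}{2}.
\]
Substituting this into \eqref{sig s}, we get
\[
 [s]\ge\frac{\te\cdot A\te+\mu\rho}{2}+\frac{\tr V+\te\cdot V\te}{4},
\]
which proves the claim. By Lemma \ref{limit},
\EQ{\label{upper}
 \mathcal G\le S_\om=d_\om-\de.}

{\bf Step 2:} Location of the concentrating ball.

Let $\cB$ be the compact convex set of nonnegative symmetric matrices with trace $1$. Each of its elements is a convex combination of matrices $\te\otimes\te$ with $|\te|=1$. By Lemma \ref{core}, there is $R_0$ such that for each $t\ge0$ we can find $x(t)\in\R^3$ with
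\EQ{\label{ball}
 \int_{B(x(t),R_0)}\frac{\na\bar u\cdot P\na u+\mu|u|^2}{2}\,dx\ge d_\om-\frac\de2\qquad\text{for all }P\in\cB.}
Applying that lemma with $\min(\de,d_\om)$ in place of $\de$, we may also assume that the left side is at least $d_\om/2$. Then Lemma \ref{prop} with $t'=0$ shows that the integral of $h(0)$ over $B(x(t),R_0+1+c_\al t)$ is bounded below by a positive constant. Since $h(0)\in L^1$, all these balls meet a fixed compact set. Hence
\EQ{\label{speed}
 |x(t)|\le c_\al t+C.}

{\bf Step 3:} Lower bound and contradiction.

Let $P:\Om\to\cB$ be continuous. Take cut-offs $\psi_0\in C_0^\I((0,1))$ and $\psi_1\in C_0^\I(\R^3)$ with values in $[0,1]$, such that $\psi_1=1$ for $|x|\le c_\al+1$. Suppose that $L$ is large and $\psi_0(t/L)\ne0$. By \eqref{speed}, we have $\psi_1(x/L)=1$ on $B(x(t),R_0)$. The oscillation of $P(t/L,x/L)$ over this ball tends to zero as $L\to\I$, uniformly in $t$. Since the integrand is nonnegative, \eqref{ball} implies
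\[
 \int_{\R^3}\psi_1(x/L)\frac{\na\bar u\cdot P(t/L,x/L)\na u+\mu|u|^2}{2}\,dx\ge d_\om-\frac\de2-o(1).
\]
Multiply by $L^{-1}\psi_0(t/L)$ and integrate in $t$. Letting $L=L_k\to\I$ and then $\psi_0\nearrow1$, we obtain
\EQ{\label{lower}
 \int_\Om\frac{\tr(PA)+\mu\rho}{2}\,d\m\ge d_\om-\frac\de2.}

Any Borel map $P:\Om\to\cB$ is a limit in $L^1(\m)$ of continuous maps. We may take them with values in $\cB$, by composing with the nearest point projection. As $A$ is bounded, \eqref{lower} extends to all Borel $P$. Choosing $P=e^{-kA}/\tr e^{-kA}$ and letting $k\to\I$, we get $\mathcal G\ge d_\om-\de/2$. This contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (b)]
By \eqref{below}, there is $|\om|<1$ with $S_\om<d_\om$. Theorem \ref{rigid} gives $T_+<\I$. The assumptions are invariant under time reversal, so the backward lifespan is also finite. For the data \eqref{OTdata} we have $S_\om=J_\om(\la Q_\om)=(2\la^2-\la^4)d_\om<d_\om$ and $K(\la Q_\om)=(\la^2-\la^4)\|\na Q_\om\|_2^2<0$, which proves the last statement of the theorem.
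\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, A measure theoretic approach to higher codimension mean curvature flows, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 27--49.

\bibitem{CN} T. Candy and K. Nakanishi, Scattering for the 4D Zakharov system below the ground state, arXiv:2606.19634.

\bibitem{Caz} T. Cazenave, Uniform estimates for solutions of nonlinear Klein-Gordon equations, J. Funct. Anal. 60 (1985), 36--55.

\bibitem{DSS} M. Daub, G. Schneider and K. Schratz, From the Klein-Gordon-Zakharov system to the Klein-Gordon equation, Math. Methods Appl. Sci. 39 (2016), 5371--5380.

\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. (2) 184 (2016), 1017--1039.

\bibitem{GZ} Z. Gan and J. Zhang, Instability of standing waves for Klein-Gordon-Zakharov equations with different propagation speeds in three space dimensions, J. Math. Anal. Appl. 307 (2005), 219--231.

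\bibitem{GNW} Z. Guo, K. Nakanishi and S. Wang, Global dynamics below the ground state energy for the Klein-Gordon-Zakharov system in the 3D radial case, Comm. Partial Differential Equations 39 (2014), 1158--1184.

\bibitem{KSV} R. Killip, B. Stovall and M. Visan, Blowup behaviour for the nonlinear Klein-Gordon equation, Math. Ann. 358 (2014), 289--350.

\bibitem{Lev} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, Trans. Amer. Math. Soc. 192 (1974), 1--21.

\bibitem{Liu} J. Liu, Finite-time blow-up for radial negative-energy solutions of the Zakharov system in two and three dimensions, arXiv:2611.38976.

\bibitem{Mar} Y. Martel, Blow-up for the nonlinear Schr\"odinger equation in nonisotropic spaces, Nonlinear Anal. 28 (1997), 1903--1908.

\bibitem{Merle} F. Merle, Blow-up results of virial type for Zakharov equations, Comm. Math. Phys. 175 (1996), 433--455.

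\bibitem{OT} M. Ohta and G. Todorova, Strong instability of standing waves for the nonlinear Klein-Gordon equation and the Klein-Gordon-Zakharov system, SIAM J. Math. Anal. 38 (2007), 1912--1931.

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Well-posedness in energy space for the Cauchy problem of the Klein-Gordon-Zakharov equations with different propagation speeds in three space dimensions, Math. Ann. 313 (1999), 127--140.

\bibitem{Saut} J.-C. Saut, Remarks on the generalized Kadomtsev-Petviashvili equations, Indiana Univ. Math. J. 42 (1993), 1011--1026.

\bibitem{SW} Q. Shi and S. Wang, Klein-Gordon-Zakharov system in energy space: blow-up profile and subsonic limit, Math. Methods Appl. Sci. 42 (2019), 3211--3221.

\bibitem{Wei} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
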